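\documentclass[a4paper,fleqn,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\graphs}{\mathcal{G}}
\newcommand{\ncgraphs}{\mathcal{G}_{\textnormal{nc}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}[1]{\mathcal{I}_{#1}}
\newcommand{\orank}{\overline{\xi}}
\newcommand{\prank}{\overline{\xi_f}}
\newcommand{\fcc}{\overline{\chi_f}}
\newcommand{\haemers}[1]{\mathcal{H}^{#1}_f}
\newcommand{\ket}[1]{|#1\rangle}
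\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}

\title{A short proof of the dichotomy for noncommutative extensions of graph parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The asymptotic spectrum of graphs is a family of parameters whose pointwise minimum is the Shannon capacity. Vrana proved that each of them has either no extension to noncommutative graphs or uncountably many, because the exponents of its extensions form an upward closed subset of $[1,\infty)$. He also determined this set for four well-known parameters. We give a short, self-contained proof of these results. Upward closure follows from a rank count and a summation by parts, and the four examples are settled by comparison with the orthogonal rank. The same comparison yields an exact criterion: a parameter has an extension with exponent $\alpha$ if and only if it is bounded by the $\alpha$th power of the orthogonal rank of the complement.
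\end{abstract}

\section{Introduction}

Graphs form a semiring $\graphs$ under disjoint union and strong product, preordered by cohomomorphisms. The monotone homomorphisms $\graphs\to\R_{\ge0}$ make up its asymptotic spectrum $\Delta(\graphs,\le)$. Using Strassen's duality \cite{strassen}, Zuiddam \cite{zuiddam} identified their pointwise minimum with the Shannon capacity \cite{shannon}. Among them are the fractional clique cover number $\fcc$, the Lov\'asz number $\vartheta$ \cite{lovasz}, the projective rank of the complement $\prank$ \cite{mancinska}, and the fractional Haemers bounds $\haemers{\F}$ \cite{blasiak,bukhcox}.

For quantum channels, graphs are replaced by noncommutative graphs \cite{dsw}. These form a larger preordered semiring $\ncgraphs$, to which Strassen's theorem does not apply \cite{lizuiddam}. An \emph{extension} of $f\in\Delta(\graphs,\le)$ is an element of $\Delta(\ncgraphs,\le)$ that agrees with $f$ on graphs. Writing $\I{d}$ for the noncommutative graph of the identity channel in dimension $d$, we can state the main result of Vrana \cite{vrana} as follows.

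\begin{theorem}\label{thm:main}
Let $f\in\Delta(\graphs,\le)$.
\begin{enumerate}
\item Each extension $F$ of $f$ has an \emph{exponent}: a number $\alpha\ge1$ such that $F(\I{d})=d^\alpha$ for all $d$.
\item If $f$ has an extension with exponent $\alpha$, then it has one with exponent $\beta$ for every $\beta\ge\alpha$. So either $f$ has no extension, or it has uncountably many and their exponents form an unbounded interval.
\item Each of $\vartheta$, $\prank$ and $\haemers{\C}$ has extensions with all exponents in $[1,\infty)$.
\item $\fcc$ has no extension.
\end{enumerate}
\end{theorem}

The proof in \cite{vrana}, which is the only one we know of, works in the subsemiring $\A$ generated by the graphs and the $\I{d}$. For (ii), it first treats inequalities in $\A$ with a single summand on the left. It reaches general inequalities by decomposing large tensor powers into type classes, and passes from $\A$ to $\ncgraphs$ by a general extension theorem \cite{vranasemirings,fritzabstract}. Part (iii) takes a normal form for cohomomorphisms and a separate construction for each parameter. Part (iv) rests on the Frankl--R\"odl theorem \cite{franklrodl}.

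\paragraph{Results.}
We keep the semiring $\A$ and the rank count of \cite{vrana}, and simplify the remaining steps.
\begin{itemize}
\item An inequality in $\A$ survives when the summands of quantum dimension less than $q$ are deleted from both sides. The inequality for exponent $\beta$ is a nonnegative linear combination of the truncated inequalities for exponent $\alpha$ (Theorem~\ref{thm:upward}). This step needs no tensor powers, types or limits.
\item Exponent $1$ occurs whenever $f$ is bounded by $\orank$, the orthogonal rank of the complement (Proposition~\ref{prop:one}). This covers all three parameters in (iii). For (iv), an elementary polynomial rank bound replaces the Frankl--R\"odl theorem.
\item The passage from $\A$ to $\ncgraphs$ can be quoted, as it is in \cite{vrana}. We include a short direct proof from the Schauder--Tychonoff theorem (Proposition~\ref{prop:extension}), so that no duality theory of semirings is needed.
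\end{itemize}
With one more paragraph we obtain a statement that goes beyond \cite{vrana}: the exponent $\alpha$ occurs exactly when $f\le\orank^{\,\alpha}$ (Theorem~\ref{thm:criterion}). The log-convexity theorem of \cite{vrana} is an immediate consequence.

\paragraph{Organization of this paper.}
Section~\ref{sec:preliminaries} fixes notation and proves the extension principle. Section~\ref{sec:extensions} proves Theorem~\ref{thm:main}, first the dichotomy and then the examples. Section~\ref{sec:convexity}, which is not needed for Theorem~\ref{thm:main}, contains the exact criterion and log-convexity.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Graphs and noncommutative graphs.}

Graphs are finite and simple, $\overline{G}$ is the complement of $G$, and $g\simeq g'$ means that $g$ and $g'$ are equal or adjacent. In the strong product $G\boxtimes H$, two pairs are related by $\simeq$ when both of their coordinates are. We write $H\le G$ if there is a \emph{cohomomorphism} from $H$ to $G$, that is, a vertex map $\varphi$ such that $\varphi(h)\simeq\varphi(h')$ implies $h\simeq h'$. The number $\orank(G)$ is the least $d$ for which there are unit vectors $u_g\in\C^d$ with $\braket{u_g}{u_{g'}}=0$ whenever $g\not\simeq g'$.

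A \emph{noncommutative graph} is a self-adjoint space of operators, containing the identity, on a finite-dimensional Hilbert space. A cohomomorphism from $T$ to $S$ is a finite family of linear maps $E_i$, from the Hilbert space of $T$ to that of $S$, such that
\begin{equation}
\sum_iE_i^*E_i=I\qquad\text{and}\qquad E_i^*SE_j\subseteq T\quad\text{for all }i,j.
\end{equation}
Its existence is written $T\le S$. Up to unitary equivalence, noncommutative graphs form a preordered semiring $\ncgraphs$ under $\oplus$ and $\otimes$, whose zero acts on the zero space. We identify a graph $G$ with $\operatorname{span}\{\ketbra{g}{g'}:g\simeq g'\}$. This respects the preorder and both operations \cite{stahlke,lizuiddam}.

For $d\ge1$ let $\I{d}=\C I_d$, acting on $\C^d$. Then $\I{1}=1$ and $\I{d}\otimes\I{d'}=\I{dd'}$. A single isometry witnesses each of the inequalities
\begin{equation}\label{eq:basic}
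T\le T\oplus T',\qquad\I{d}\le\I{d+1},\qquad 1\le S\le\I{d}\quad\text{for $S$ acting on $\C^d$}.
\end{equation}
The maps $E_g=\ketbra{u_g}{g}$ give the following fact from \cite{stahlke}:
\begin{equation}\label{eq:orank}
\orank(G)\le d\implies G\le\I{d}.\qquad\text{In particular, }\overline{K_d}\le\I{d}.
\end{equation}

\subsection{Preordered semirings.}

Semirings are commutative and unital. Their preorders are compatible with both operations and satisfy $0\le1$. The set of monotone homomorphisms $R\to\R_{\ge0}$ is denoted by $\Delta(R,\le)$. We use the Schauder--Tychonoff theorem \cite{tychonoff}: every continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.

The next statement is a form of the known extension theorem \cite{vranasemirings,fritzabstract}. Our proof adapts the classical argument for Krein's theorem on common eigenvectors \cite{kreinrutman,oikhberg}, and we claim no originality for the method. Related constructions of spectral points, from additive and from subadditive functionals, appear in \cite{fritzpositiv} and \cite{almanlipratt}. To our recollection, a similar fixed point argument is used for tensors in \cite{openai}.

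\begin{proposition}\label{prop:extension}
Let $R$ be a preordered semiring with $1\le s$ for all $s\ne0$. Let $A$ be a subsemiring such that each element of $R$ is bounded above by an element of $A$. Then every $\phi\in\Delta(A,\le)$ is the restriction of some $F\in\Delta(R,\le)$.
\end{proposition}
\begin{proof}
Let $K$ be the set of monotone maps $N:R\to\R_{\ge0}$ such that
\begin{equation}
N(1)=1,\qquad N(s+t)\le N(s)+N(t),\qquad N(as)=\phi(a)N(s)
\end{equation}
for all $s,t\in R$ and $a\in A$. Every $N\in K$ extends $\phi$. The set $K$ is convex and closed in the product topology. It is compact because $s\le a\in A$ implies $N(s)\le\phi(a)$. It contains
\begin{equation}
N_0(s)=\inf\{\phi(b)/\phi(a):a,b\in A,\ a\ne0,\ as\le b\}.
\end{equation}
Indeed, $N_0$ is finite and monotone, $N_0(0)=0$, and $N_0(1)=1$ because $\phi$ is monotone. It is subadditive because $as\le b$ and $a't\le b'$ imply $aa'(s+t)\le a'b+ab'$. For $0\ne c\in A$, replacing $b$ by $cb$ shows that $N_0(cs)\le\phi(c)N_0(s)$, and replacing $a$ by $ac$ shows the reverse inequality.

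For $x\ne0$ and $N\in K$ we have $N(x)\ge1$, so $(\Phi_xN)(s)=N(xs)/N(x)$ defines a continuous map $\Phi_x:K\to K$. By compactness and Zorn's lemma, there is a minimal nonempty closed convex set $C\subseteq K$ that every $\Phi_x$ maps into itself. Fix $x\ne0$. A fixed point of $\Phi_x$ in $C$ satisfies, for some $\lambda$,
\begin{equation}
N(xs)=\lambda N(s)\qquad\text{for all }s\in R.
\end{equation}
The members of $C$ that satisfy this equation with the same $\lambda$ form a closed convex set, invariant under every $\Phi_y$. By minimality this set is $C$. Setting $s=1$ gives $\lambda=N(x)$, so every member of $C$ is multiplicative.

Take any $F\in C$. Apply it to $\binom nk s^kt^{n-k}\le(s+t)^n$ and sum over $k$ to get
\begin{equation}
(F(s)+F(t))^n\le(n+1)F(s+t)^n.
\end{equation}
Letting $n\to\infty$ shows that the subadditive map $F$ is additive.
\end{proof}

\section{Extensions of graph parameters}\label{sec:extensions}

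Fix $f\in\Delta(\graphs,\le)$. Suppose that $F$ is an extension, and define $\alpha$ by $F(\I{2})=2^\alpha$. Then $\alpha\ge1$, since $\overline{K_2}\le\I{2}$. If $2^k\le d^n<2^{k+1}$, then \eqref{eq:basic} gives $2^{\alpha k}\le F(\I{d})^n\le2^{\alpha(k+1)}$. Taking $n$th roots and letting $n\to\infty$, we find $F(\I{d})=d^\alpha$. This is Theorem~\ref{thm:main}(i), proved as in \cite{vrana}.

Let $\A\subseteq\ncgraphs$ be the subsemiring of finite sums $\bigoplus_dG_d\otimes\I{d}$, where the $G_d$ are graphs.

\begin{definition}
For a sum $S=\bigoplus_dG_d\otimes\I{d}$, a real number $\alpha$ and an integer $q\ge1$, put
\begin{equation}
f_\alpha(S)=\sum_df(G_d)\,d^\alpha,\qquad S_{\ge q}=\bigoplus_{d\ge q}G_d\otimes\I{d}.
\end{equation}
We call $\alpha\ge1$ \emph{admissible} for $f$ if $f_\alpha(T)\le f_\alpha(S)$ for all such sums with $T\le S$.
\end{definition}

The expression $f_\alpha$ is additive and multiplicative. If $\alpha$ is admissible, then $f_\alpha(S)$ does not depend on how $S$ is written as a sum, because $S\le S$. Hence $f_\alpha\in\Delta(\A,\le)$, and by \eqref{eq:basic} we may apply Proposition~\ref{prop:extension} to extend it to $\ncgraphs$. Conversely, an extension of $f$ with exponent $\alpha$ equals $f_\alpha$ on $\A$. Thus \emph{the admissible numbers are exactly the exponents of the extensions of $f$}.

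The rank count in the next proof is that of \cite[Lemma 3.2]{vrana}, where the left side has one summand. The point is that it works for every truncation of an arbitrary left side.

\begin{lemma}\label{lem:truncation}
If $T\le S$ in $\A$, then $T_{\ge q}\le S_{\ge q}$ for every $q$.
\end{lemma}
\begin{proof}
Since $T_{\ge q}\le T$, there is a cohomomorphism $(E_i)$ from $T_{\ge q}$ to $S=\bigoplus_dG_d\otimes\I{d}$. Every nonzero operator in $T_{\ge q}$ has rank at least $q$. For $d<q$ and $g\in V(G_d)$, the projection $P=\ketbra gg\otimes I_d\in S$ has rank less than $q$. So the operator $E_i^*PE_i\in T_{\ge q}$ is zero, that is, $PE_i=0$. Thus all the $E_i$ map into the Hilbert space of $S_{\ge q}$, and they witness $T_{\ge q}\le S_{\ge q}$.
\end{proof}

\begin{theorem}\label{thm:upward}
If $\alpha$ is admissible for $f$, then so is every $\beta\ge\alpha$.
\end{theorem}
\begin{proof}
Put $c_1=1$ and $c_q=q^{\beta-\alpha}-(q-1)^{\beta-\alpha}\ge0$ for $q\ge2$, so that $d^\beta=d^\alpha\sum_{q\le d}c_q$. If $T\le S$, then Lemma~\ref{lem:truncation} gives
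\[
f_\beta(T)=\sum_qc_qf_\alpha(T_{\ge q})\le\sum_qc_qf_\alpha(S_{\ge q})=f_\beta(S).\qedhere
\]
\end{proof}

Extensions with different exponents differ at $\I{2}$, so Theorem~\ref{thm:main}(ii) is proved.

\subsection{Concrete parameters}

By \eqref{eq:orank}, an admissible $\alpha$ must satisfy
\begin{equation}\label{eq:growth}
f(G)\le\orank(G)^\alpha\qquad\text{for every graph }G.
\end{equation}
The following lemma goes in the other direction. It selects one vector per vertex, as in \cite[Lemma 3.5]{vrana}, and turns these vectors into graphs on which $f$ itself can be evaluated. No formula for $f$ is then needed.

\begin{lemma}\label{lem:classical}
Suppose that $\alpha\ge1$ satisfies \eqref{eq:growth}. If $H$ is a graph and $H\le S\in\A$, then $f(H)\le f_\alpha(S)$.
\end{lemma}
\begin{proof}
Let $(E_i)$ be a cohomomorphism from $H$ to $S=\bigoplus_dG_d\otimes\I{d}$. Since $\sum_iE_i^*E_i=I$, for each $h\in V(H)$ we can choose $i(h)$, $d(h)$ and a vertex $\varphi(h)$ of $G_{d(h)}$ such that
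\begin{equation}
u_h=(\bra{\varphi(h)}\otimes I_{d(h)})E_{i(h)}\ket h\in\C^{d(h)}
\end{equation}
is nonzero. Let $X_d$ be the graph on $\{h:d(h)=d\}$ in which two distinct vertices are adjacent when their vectors are not orthogonal. Then $\orank(X_d)\le d$.

The map $h\mapsto(\varphi(h),h)$ is a cohomomorphism from $H$ to $\bigsqcup_dG_d\boxtimes X_d$. To check this, suppose that the images of $h$ and $h'$ are equal or adjacent. Then $d(h)=d(h')$, the operator $B=\ketbra{\varphi(h)}{\varphi(h')}\otimes I_{d(h)}$ lies in $S$, and
\begin{equation}
\bra hE_{i(h)}^*BE_{i(h')}\ket{h'}=\braket{u_h}{u_{h'}}\ne0.
\end{equation}
As $E_{i(h)}^*BE_{i(h')}$ lies in the operator space of $H$, we have $h\simeq h'$ in $H$. Therefore $f(H)\le\sum_df(G_d)f(X_d)\le\sum_df(G_d)d^\alpha$.
\end{proof}

\begin{proposition}\label{prop:one}
If $f\le\orank$, then every $\alpha\ge1$ is admissible for $f$.
\end{proposition}
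\begin{proof}
Let $T=\bigoplus_dH_d\otimes\I{d}\le S\in\A$. By \eqref{eq:orank}, the graph $H=\bigsqcup_dH_d\boxtimes\overline{K_d}$ satisfies $H\le T\le S$. Lemma~\ref{lem:classical} gives $f_1(T)=f(H)\le f_1(S)$. So $1$ is admissible, and Theorem~\ref{thm:upward} applies.
\end{proof}

\paragraph{Lov\'asz number, projective rank and complex Haemers bound.}
These parameters are well known to be at most $\orank$, and Theorem~\ref{thm:main}(iii) follows. For completeness we recall the reasons. Let $u_g\in\C^d$ be unit vectors witnessing $\orank(G)=d$, and put $P_g=\ketbra{u_g}{u_g}$.
\begin{itemize}
\item $\vartheta(G)$ is the minimum of $\max_g\langle c,w_g\rangle^{-2}$ over unit vectors $c,w_g$ in a Euclidean space, with $w_g\perp w_{g'}$ for $g\not\simeq g'$. In the space of Hermitian matrices with the trace inner product, $w_g=P_g$ and $c=I/\sqrt d$ give the value $d$.
\item $\prank(G)$ is the infimum of $a/b$ over families of rank-$b$ projections on $\C^a$ that are orthogonal for $g\not\simeq g'$. The $P_g$ give the value $d/1$.
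\item $\haemers{\F}(G)$ is the infimum of $a/b$ over families of $b$-dimensional subspaces $W_g\subseteq\F^a$ with $W_g\cap\sum_{g'\not\simeq g}W_{g'}=\{0\}$. For $\F=\C$, the lines $\C u_g$ give the value $d/1$.
\end{itemize}

\paragraph{Fractional clique cover number.}
The number $\fcc(G)$ is the least total weight of a nonnegative weighting of the cliques of $G$ that covers each vertex with weight at least $1$. We show that it violates \eqref{eq:growth} for every $\alpha$. The graphs and the rank bound below are of Frankl--Wilson type \cite{franklwilson,abs}. The same graphs are used in \cite{briet}, and in \cite{vrana} for the Haemers bounds.

\begin{proposition}\label{prop:fcc}
No exponent is admissible for $\fcc$.
\end{proposition}
\begin{proof}
Let $p$ be a prime and $n=4p-1$. Let $\Omega$ be the graph on the $2p$-element subsets of $\{1,\dots,n\}$ in which $x$ and $y$ are adjacent when $|x\cap y|=p$. Assign to $x$ the vector in $\{\pm1\}^{4p}$ that equals $-1$ exactly on $x$. These vectors have coordinate sum zero and inner products $4(|x\cap y|-p)$, so $\orank(\overline\Omega)\le n$.

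Consider the matrix $M_{xy}=1-|x\cap y|^{p-1}$ over $\F_p$. Since $1\le|x\cap y|\le2p$, we have $M_{xy}=1$ if $x\simeq y$ in $\Omega$, and $M_{xy}=0$ otherwise. Each row is a multilinear polynomial of degree less than $p$ in the indicator vector of $y$. Using $p-1\le n/4$, we get
\begin{equation}
\operatorname{rank}M\le r_p:=\sum_{i<p}\binom ni\le3^{n/4}\sum_{i=0}^n\binom ni3^{-i}=\bigl(4\cdot3^{-3/4}\bigr)^n.
\end{equation}
A clique of $\overline\Omega$ indexes an identity submatrix of $M$, so it has at most $r_p$ vertices. Hence
\begin{equation}
\fcc(\overline\Omega)\ge\frac1{r_p}\binom n{2p}\ge\frac{2^n}{(n+1)r_p}\ge\frac1{n+1}\Bigl(\frac{27}{16}\Bigr)^{n/4}.
\end{equation}
For any fixed $\alpha$ this exceeds $n^\alpha$ when $p$ is large, so \eqref{eq:growth} fails.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The smallest exponent and logarithmic convexity}\label{sec:convexity}

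The necessary condition \eqref{eq:growth} is also sufficient. To see this, we replace $\overline{K_d}$ in the proof of Proposition~\ref{prop:one} by powers of a graph on which $f$ is nearly as large as \eqref{eq:growth} allows. Put
\begin{equation}
\alpha_0(f)=\sup\left\{\frac{\log f(G)}{\log\orank(G)}:\orank(G)\ge2\right\}.
\end{equation}
The graph $\overline{K_2}$ shows that $\alpha_0(f)\ge1$. A graph with $\orank(G)\le1$ is complete or has no vertices, and then $f(G)=\orank(G)$. So for $\alpha\ge1$, condition \eqref{eq:growth} is equivalent to $\alpha\ge\alpha_0(f)$.

\begin{theorem}\label{thm:criterion}
A number $\alpha\ge1$ is admissible for $f$ if and only if $f\le\orank^{\,\alpha}$. Thus the set of admissible exponents is $[\alpha_0(f),\infty)$, which is empty when $\alpha_0(f)=\infty$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:upward}, it is enough to show that $\alpha_0=\alpha_0(f)$ is admissible when it is finite. Take a graph $Y$ with $m=\orank(Y)\ge2$ and write $f(Y)=m^\gamma$, where $\gamma\ge0$. The graph $Y_d=Y^{\boxtimes\lfloor\log_md\rfloor}$ satisfies $Y_d\le\I{d}$ and $f(Y_d)\ge(d/m)^\gamma$. If $T=\bigoplus_dH_d\otimes\I{d}\le S\in\A$, then $\bigsqcup_dH_d\boxtimes Y_d\le S$, and Lemma~\ref{lem:classical} gives
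\begin{equation}
m^{-\gamma}f_\gamma(T)\le\sum_df(H_d)f(Y_d)\le f_{\alpha_0}(S).
\end{equation}
Apply this to $T^{\otimes n}\le S^{\otimes n}$, take $n$th roots and let $n\to\infty$ to obtain $f_\gamma(T)\le f_{\alpha_0}(S)$. Finally, vary $Y$ so that $\gamma\to\alpha_0$.
\end{proof}

The convex structure of $\Delta(\graphs,\le)$ is described in \cite{vranaprobabilistic}. Each $f$ has a probabilistic refinement $f(G,P)$, indexed by the distributions $P$ on $V(G)$, with $f(G)=\max_Pf(G,P)$ for nonempty $G$. For $f,g\in\Delta(\graphs,\le)$ and $\lambda\in[0,1]$, there is an $h\in\Delta(\graphs,\le)$ with $h(G,P)=f(G,P)^\lambda g(G,P)^{1-\lambda}$. In these terms, the log-convexity theorem \cite[Theorem 4.2]{vrana} is the following statement.

\begin{corollary}
If $\alpha$ is admissible for $f$ and $\beta$ is admissible for $g$, then $\lambda\alpha+(1-\lambda)\beta$ is admissible for $h$.
\end{corollary}
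\begin{proof}
We have $h\le f^\lambda g^{1-\lambda}\le\orank^{\,\lambda\alpha+(1-\lambda)\beta}$, so Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{Comments}

\begin{enumerate}
\item The proof of Proposition~\ref{prop:fcc} also bounds the exponents of $f=\haemers{\F_p}$. The lines spanned by the columns of $M$ show that $f(\Omega)\le r_p$. The diagonal of $\Omega\boxtimes\overline\Omega$ is an independent set, so $f(\Omega)f(\overline\Omega)\ge\binom{4p-1}{2p}$. By \eqref{eq:growth}, every admissible $\alpha$ satisfies
\begin{equation}
\alpha\ge\frac{\log\binom{4p-1}{2p}-\log r_p}{\log(4p-1)}.
\end{equation}
This is larger by $1$ than the first bound in \cite[Proposition 3.10]{vrana}, and it does not require a Hadamard matrix of order $4p$. It exceeds $1$ already for $p=7$, where $20058300/397594>27$.
\item Proposition~\ref{prop:one} applies to new spectral points without further constructions. For instance, the R\'enyi family of Mghirbi and Douglas \cite{mghirbi} is shown there to lie below $\prank$. Its members therefore have extensions with every exponent in $[1,\infty)$.
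\item As in \cite{vrana}, the extensions are explicit only on $\A$. Proposition~\ref{prop:extension} gives no formula for them on general noncommutative graphs.
\end{enumerate}

\end{document}
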